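\documentclass[amssymb,amsmath,aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Bounces stable against anisotropy in $f(T,T_G)$ gravity:\\
general reconstruction and a no-go theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spatially flat bounces in teleparallel gravity with a Gauss-Bonnet analogue term, allowing
for anisotropy. For matter obeying the null energy condition, we prove that a Lagrangian with the
Einsteinian sign that is regular along the solution cannot produce a bounce, whether isotropic or of
Bianchi type I. One singular point suffices to remove this obstruction. Every non-degenerate
time-symmetric bounce whose phase curve is an embedded arc is reconstructed on any finite time
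interval, with any barotropic fluid, by a Lagrangian that is smooth except at $T=T_G=0$. This
Lagrangian has an Einsteinian limit, admits Schwarzschild as an exact solution and gives ghost-free
tensor modes. All nearby Bianchi I solutions bounce too, and their shear vanishes at the bounce. For
the matter bounce we give an explicit rational Lagrangian with an open set of analytic, geodesically
complete Bianchi I solutions, which isotropise in both time directions. Inhomogeneous scalar and
vector perturbations are not analysed.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Bouncing cosmologies replace the initial singularity by a smooth passage from contraction to
expansion (see \cite{BP} for a review). They face two well-known difficulties. In general relativity a
spatially flat bounce requires a violation of the null energy condition (NEC). In addition, the shear
density grows as $a^{-6}$ during contraction and threatens the bounce \cite{BKL}. The usual remedies
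for the second problem add an ekpyrotic phase \cite{CBP}, a non-linear equation of state \cite{BB} or a
graviton mass \cite{LQB}.

Teleparallel theories offer a way to address the first problem with ordinary matter. The matter bounce
was realised in $f(T)$ gravity in \cite{Cai}, and the bounce of loop quantum cosmology in \cite{AHO},
where the Lagrangian has two branches. Related reconstructions exist in Gauss-Bonnet \cite{BMMO,TVL}
and $f(T,B)$ \cite{CFS} gravity, and stable bounces with an extra scalar field have been obtained in
teleparallel Horndeski gravity \cite{Ahm}. For the $f(T,T_G)$ theories of Kofinas and Saridakis
\cite{KS1,KS2}, the closest work is that of de la Cruz-Dombriz, Farrugia, Levi Said and
S\'aez-Chill\'on G\'omez \cite{source}, summarised in Tables 35 and 36 of the review \cite{review}.
Those authors combined five isotropic scale factors with five ans\"atze for $f$ and tested the vacuum
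condition $f(0,0)=0$. For the regular bounces this condition was mostly met only without matter. In
particular, no Lagrangian was found that satisfies it and gives the matter bounce with a fluid. Ghosts
and anisotropies were not considered.

Here we drop the ans\"atze and the assumption of isotropy, and obtain four results.
\begin{enumerate}
\item No bounce with NEC matter and the Einsteinian sign exists while $f_T$ and $\dot f_{T_G}$ remain
continuous (Theorem \ref{T1}). In particular, a Lagrangian analytic at the origin, as sought in
\cite{source}, cannot have both a regular bounce and an Einsteinian limit.
\item If $f$ is instead a smooth function of $T$ and $T_G/T$, one quadrature solves the reconstruction
problem for a general time-symmetric bounce. The Einsteinian limit, the Schwarzschild solution and
the absence of tensor ghosts can all be imposed (Theorem \ref{T2}).
\item These bounces persist under all small non-linear Bianchi I perturbations, and the shear is
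driven to zero at the bounce (Theorem \ref{T3}).
\item For an explicit rational $f$, the dust matter bounce lies in an open set of complete,
non-singular Bianchi I solutions (Theorem \ref{T4}).
\end{enumerate}
Several ingredients have precedents. The isotropic part of Theorem \ref{T1} parallels the no-go
theorem of Sberna and Pani for scalar-Gauss-Bonnet gravity \cite{SP}. The ratio $T_G/T$ occurs in some
solutions of \cite{source}, and ratios of invariants were used to isolate $H$ and $\dot H$ in
\cite{YQYB}. The suppression of shear by a large kinetic coefficient is known in Horndeski cosmology as
anisotropy screening \cite{SSV}. The tensor action is taken from \cite{MSM}.

The paper is organised as follows. Section \ref{S2} presents the field equations and Sec.~\ref{S3} the
no-go theorem. Section \ref{S4} contains the general reconstruction and Sec.~\ref{S5} the analysis of
anisotropies. Sections \ref{S6} and \ref{S7} treat the exponential and the matter bounce explicitly,
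and Sec.~\ref{S8} gives our conclusions. We set $2\kappa^2=16\pi G_N=1$, so that the teleparallel
equivalent of general relativity (TEGR) is $f=-T$. When they appear together, $(i,j,k)$ is a cyclic
permutation of $(1,2,3)$ and no sum is implied.

\section{$f(T,T_G)$ theories}
\label{S2}

\subsection{Field equations}

The action is $S=\int e\,f(T,T_G)\,\dd^4x+S_m$. In the Weitzenb\"ock gauge the contorsion one-form
$K^{ab}$ is minus the Levi-Civita connection form, and the invariants are given by Eqs.~(32) and (47)
of \cite{KS1},
\begin{equation}
T\,{\rm vol}=\tfrac12\epsilon_{abcd}K^a{}_e\wedge K^{eb}\wedge e^c\wedge e^d,\qquad
T_G\,{\rm vol}=2\epsilon_{abcd}K^{ab}\wedge \dd K^c{}_e\wedge K^{ed}+(\text{terms quartic in }K).
\end{equation}
For all tetrads used below, the spatial components $K^{lm}$ vanish and $K^{0l}=-\sum_mB_{lm}e^m$ with
$B$ symmetric. Only three one-forms occur, so the quartic terms vanish and
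\begin{equation}
T=({\rm tr}B)^2-{\rm tr}B^2,\qquad
T_G\,{\rm vol}=8\,\dd\!\left(\det B\;e^1\wedge e^2\wedge e^3\right).
\label{TB}
\end{equation}

Let us take the Bianchi I tetrad ${\rm diag}(N,a_1,a_2,a_3)$ with a comoving perfect fluid. We write
\begin{equation}
a_k=e^{\beta_k},\qquad V=a^3=a_1a_2a_3,\qquad H_k=\dot\beta_k/N,\qquad
H=\tfrac13\sum_kH_k,\qquad J=H_1H_2H_3 .
\end{equation}
Then $B={\rm diag}(H_k)$, and for $N=1$
\begin{equation}
T=2(H_1H_2+H_2H_3+H_3H_1),\qquad T_G=\frac8V\frac{\dd}{\dd t}(VJ).
\end{equation}
Each reflection $x^k\to-x^k$, combined with the same constant reflection of the frame, is a symmetry.
Hence the off-diagonal field equations, including the antisymmetric ones, hold identically. The
diagonal ones follow from the reduced Lagrangian, which in first-order form reads
\begin{equation}
L=\sum_k\pi_k\dot\beta_k+8\chi\frac{\dd}{\dd t}(VJ)-N\cH,\qquad
\cH=\sum_k\pi_kH_k+V\left(\chi T_G-f+\rho\right).
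\label{L1}
\end{equation}
Here $H_k$ and $T_G$ are independent variables, whose definitions are enforced by $\pi_k$ and $\chi$.
For a barotropic fluid $\rho=\rho(V)$ and $p=-\dd(V\rho)/\dd V$. Varying $T_G$ gives $\chi=f_{T_G}$.
We define
\begin{equation}
F=-f_T,\qquad \xi=\dot f_{T_G},\qquad y_k=F+4\xi H_k .
\end{equation}
Varying $H_k$, $N$ and $\beta_k$, and then setting $N=1$, gives
\begin{align}
\pi_k&=-2V\left[F(H_i+H_j)+4\xi H_iH_j\right],\label{pi}\\
\rho&=f+2TF-T_Gf_{T_G}+24\xi J,\label{con}\\
\dot\pi_k&=V\left(f-T_Gf_{T_G}-8\xi J+p\right).\label{evo}
\end{align}
For $H_k=H$ these are the Friedmann-Lema\^itre-Robertson-Walker (FLRW) equations of
\cite{KS2,source}.

Two consequences will be needed. First, the right-hand side of (\ref{evo}) does not depend on $k$, so
\begin{equation}
c_k\equiv\tfrac12(\pi_i-\pi_j)=V(H_i-H_j)\,y_k={\rm const}.
\label{ck}
\end{equation}
Second, eliminating $f$ gives $\dot\pi_k=V(\rho+p-2TF-32\xi J)$, which by (\ref{pi}) is
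\begin{equation}
\dot\pi_k-2H_k\pi_k=V\left(\rho+p-4H_iH_j\,y_k\right).
\label{focus}
\end{equation}
In TEGR $y_k=1$. On an FLRW background all $y_k$ equal $y=-f_T+4H\dot f_{T_G}$. It is shown in
\cite{MSM} that the quadratic action for tensor modes is a positive multiple of
\begin{equation}
\int\dd t\,\dd^3x\;a^3y\left[\dot h_{lm}^2-a^{-2}(\nabla h_{lm})^2\right].
\label{tensor}
\end{equation}
Thus $y>0$ excludes both ghost and gradient instabilities in this sector. We call $y_k>0$ the
Einsteinian sign.

\subsection{$f(T,T_G)=\cL(T,T_G/4T)$}
\label{S2B}

In FLRW the flat-space limit and a bounce both lie at $T=T_G=0$. They are distinguished by
\begin{equation}
X=\frac{T_G}{4T},
\end{equation}
which equals $\ddot a/a$ there. We shall therefore consider $f=\cL(T,X)$ with $\cL$ smooth. The vacuum
condition becomes $\cL(0,0)=0$, and the Einsteinian limit means that $\cL+T$ vanishes to second order
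at $(T,X)=(0,0)$. Let
\begin{equation}
\nu=\cL_T,\qquad\mu=\cL_X,\qquad P=\frac1{3V}\sum_k\pi_k=-4FH-\frac43\xi T ,
\label{Pdef}
\end{equation}
so that $f_{T_G}=\mu/4T$ and $TF=\mu X-T\nu$. In FLRW, $T=6H^2$ and $X=\dot H+H^2$. The poles at
$H=0$ then cancel in $P$ and in $Q\equiv Ty$,
\begin{align}
P&=4H\nu-\tfrac13\dot\mu-\tfrac23H\mu,\label{P}\\
Q&=T\nu-\mu X-3HP=\tfrac12H\dot\mu-\dot H\mu-\tfrac32HP .\label{Q}
\end{align}
Equations (\ref{con}) and (\ref{focus}) take the regular form
\begin{align}
\cL&=\rho+\mu X+3HP,\label{Fr1}\\
\dot P&=\rho+p-\tfrac23Q-HP=\rho+p-\tfrac13H\dot\mu+\tfrac23\dot H\mu .\label{Fr2}
\end{align}

The Schwarzschild solution can be checked directly, using the idea of frames with vanishing $T$
\cite{FF}. Take the Painlev\'e-Gullstrand tetrad $e^0=\dd t$, $e^l=\dd x^l-qx^l\dd t$, with
$q=\sqrt{2m/r^3}$. The matrix $B_{lm}=\partial_m(qx^l)$ has eigenvalues $(-q/2,q,q)$, and (\ref{TB})
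gives $T=0$ and $T_G=48m^2/r^6$. Suppose that
\begin{equation}
f \text{ is smooth for }(T,T_G)\neq(0,0),\qquad f=-T+O(T^2)\ \text{ as }T\to0\text{ at fixed }T_G\ne0 .
\label{vac}
\end{equation}
Then $f+T$ and its first derivatives vanish on this tetrad, so they do not contribute to the field
equations, and Schwarzschild is an exact solution. The Minkowski tetrad lies at the singular point of
$f$. It is recovered as the limit $m\to0$, and it solves (\ref{Fr1}) and (\ref{Fr2}) when
$\cL(0,0)=0$.

\section{Regular Lagrangians: absence of bounces}
\label{S3}

Let $f$ be arbitrary. Consider a solution on an interval $[t_0,t_1]$ along which $H_k$, $F$, $\xi$,
$\rho$ and $p$ are continuous and $\rho+p\ge0$. Assume that all three directions contract at $t_0$.

We start with the case in which the $H_k(t_0)$ are not all equal and all $y_k(t_0)$ are positive. Then
at most one of the constants (\ref{ck}) vanishes, and we label the axes so that $c_1,c_2\ne0$. If
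$c_k\ne0$, then $y_k$ can never vanish and so stays positive. If $c_3=0$, then $y_3(H_1-H_2)=0$ at all
times. In either case, with $d=H_1-H_2$,
\begin{equation}
y_1>0,\qquad y_2>0,\qquad y_3d^2\ge0\qquad\text{on }[t_0,t_1].
\label{signs}
\end{equation}
Let $s_1=\sqrt{y_1}$ and $s_2=\sqrt{y_2}$, and introduce the weighted mean
\begin{equation}
\Theta=\frac{s_2H_1+s_1H_2}{s_1+s_2}.
\end{equation}
It satisfies
\begin{equation}
F+4\xi\Theta=s_1s_2,\qquad \pi_3=-2V\Theta\,(F+s_1s_2).
\label{Theta}
\end{equation}
The first identity is immediate from the definition of $y_k$. For $\xi\ne0$ the second follows from the
first and from $y_1y_2-F^2=-2\xi\pi_3/V$. For $\xi=0$ it is (\ref{pi}). Moreover,
\begin{equation}
H_1H_2=\Theta\left(\Theta+\frac{s_1-s_2}{s_1+s_2}\,d\right)-\frac{s_1s_2}{(s_1+s_2)^2}\,d^2 .
\end{equation}
Inserting this in (\ref{focus}), and using (\ref{signs}) and the NEC, we find a constant $C$ such that
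\begin{equation}
\dot\pi_3\ge2H_3\pi_3-C|\Theta| .
\label{ineq}
\end{equation}

Initially $\Theta<0$. Suppose that $\Theta$ has a first zero $t_*$. By (\ref{Theta}), $\pi_3(t_*)=0$
and $F+s_1s_2=2s_1s_2>0$ at $t_*$. Just before $t_*$ we therefore have $\pi_3>0$, and $|\Theta|$ is
bounded by a multiple of $\pi_3$. Then (\ref{ineq}) gives $\dot\pi_3\ge-C'\pi_3$, which implies
$\pi_3(t_*)>0$, a contradiction. Hence $\Theta<0$ throughout, and at each time $H_1$ or $H_2$ is
negative. If the $H_k(t_0)$ are pairwise distinct, this applies to each of the three pairs.

In the FLRW case $\Theta=H$ and $d=0$. At a first zero of $H$ we have $y=F$. If $F>0$ there, then
(\ref{signs}) holds just before it and the same contradiction results. We have proved the following.

\begin{theorem}
\label{T1}
Let $H_k$, $f_T$, $\dot f_{T_G}$, $\rho$ and $p$ be continuous along a Bianchi I solution with
$\rho+p\ge0$, and let $H_1,H_2,H_3<0$ at $t_0$.

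(a) If the solution is anisotropic at $t_0$ and all $y_k(t_0)>0$, at least one direction contracts at
every later time. If the $H_k(t_0)$ are pairwise distinct, at least two do.

(b) If the solution is FLRW and $f_T<0$ whenever $H=0$, then $H<0$ at every later time.
\end{theorem}

Part (a) imposes no condition on the form of $f$ and holds however small the shear is. It shows that a
temporary ghost phase, which could drive an exactly isotropic bounce, is unavailable once a generic
shear is present. Part (b) applies whenever $f$ is $C^2$ near the origin with $f_T(0,0)<0$, $a$ is
$C^2$ and $T_G$ is $C^1$. These conditions on the solution hold for the symmetric, matter and type IV
bounces of \cite{source}. Any Lagrangian that is analytic at the origin and reproduces one of them with
NEC matter must therefore have $f_T(0,0)\ge0$, and so has no Einsteinian limit.

\section{Reconstruction of a general bounce}
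\label{S4}

We now turn to the Lagrangians of Sec.~\ref{S2B}. Let $a(t)>0$ be smooth and even on $[-t_1,t_1]$,
with $t_1$ arbitrary. We call it an \emph{admissible bounce} if
\begin{itemize}
\item $\dot H(0)>0$, and $H>0$ for $0<t\le t_1$;
\item the curve $t\mapsto(H,\dot H)$ is injective on $[0,t_1]$ and has non-vanishing velocity.
\end{itemize}
Examples are $a=e^{\alpha t^2}$ and $a=(1+t^2)^\alpha$ with $\alpha>0$. The fluid is given by any
smooth $\rho(V)$.

\subsection{General solution}

Along the bounce, $\mu$, $\nu$ and the value $\ell$ of $\cL$ are even functions of $t$, and $P$ is odd.
Equations (\ref{P}), (\ref{Fr1}) and (\ref{Fr2}) are thus equivalent to
\begin{equation}
P=\int_0^t\left(\rho+p-\tfrac13H\dot\mu+\tfrac23\dot H\mu\right)\dd t',\qquad
\nu=\frac{3P+\dot\mu+2H\mu}{12H},\qquad \ell=\rho+\mu X+3HP .
\label{rec}
\end{equation}
The smooth even function $\mu(t)$ is arbitrary. Indeed, $\nu$ is smooth because its numerator is odd
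and $H$ has a simple zero. Also, $\dot\rho=-3H(\rho+p)$ gives
\begin{equation}
\dot\ell=\mu\dot X+\dot H\,(3P+\dot\mu+2H\mu)=\mu\dot X+\nu\dot T,
\label{compat}
\end{equation}
so $(\ell,\nu,\mu)$ are consistent data for a function and its gradient along the curve. Hence
(\ref{rec}) describes all smooth $\cL$ that admit the given bounce.

\subsection{Choice of the free function}

We want $Q>0$, and we shall also need $\dot\mu\ddot H>0$ at every zero of $\dot H$. Fix $Q_0>0$ and
start from the constant $\mu=-Q_0/\dot H(0)$, for which (\ref{Q}) gives $Q(0)=Q_0$. Choose
$\delta<t_1/2$ so that $Q>0$ and $\dot H>0$ on $[0,2\delta]$, and keep this $\mu$ on $[0,\delta]$.

For $t\ge\delta$ we may prescribe any smooth positive continuation of $Q$ instead of $\mu$. The
functions $P$ and $\mu$ then follow from the linear equations
\begin{equation}
\frac{\dd}{\dd t}(aP)=a\left(\rho+p-\tfrac23Q\right),\qquad H\dot\mu-2\dot H\mu=2Q+3HP,
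\label{lin}
\end{equation}
which are regular because $H>0$. Take $\int_\delta^{2\delta}aQ\,\dd t$ so large that $P\le-1$ on
$[2\delta,t_1]$, whatever positive values $Q$ takes later.

The zeros $t_*$ of $\dot H$ are simple, hence finite in number, and they lie beyond $2\delta$. By
modifying $Q$ in small neighbourhoods of them, we can give each $Q(t_*)$ any positive value. We keep
$Q$ positive and the $L^1$ norm of the change below one. Then $-C\le P\le-1$ on $[2\delta,t_1]$, with
$C$ independent of the modification. By (\ref{lin}), $H\dot\mu=2Q+3HP$ at $t_*$. We choose
$Q(t_*)<\frac32H(t_*)$ if $\ddot H(t_*)<0$, and $Q(t_*)>\frac32CH(t_*)$ if $\ddot H(t_*)>0$. In both
cases $\dot\mu\ddot H>0$.

\subsection{Construction of the Lagrangian}

Smooth even functions of $t$ are smooth functions of $u=t^2$ \cite{Whitney}. The map $u\mapsto(T,X)$
is an embedding. For $t>0$ this follows from admissibility, and at $u=0$ we have
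$\dd T/\dd u=6\dot H(0)^2>0$. Its image does not contain $(0,0)$.

Prolong this arc slightly at both ends. Extend $\mu$ and $\nu$ smoothly, and $\ell$ by integrating
(\ref{compat}). Let $(u,n)$ be coordinates on a tubular neighbourhood, with the arc at $n=0$, and set
\begin{equation}
\cL=\ell(u)+\left(\nu\,\partial_nT+\mu\,\partial_nX\right)_{n=0}\,n+\lambda n^2 .
\label{tube}
\end{equation}
By (\ref{compat}), $\cL=\ell$, $\cL_T=\nu$ and $\cL_X=\mu$ on the arc.

The constant $\lambda$ contributes $2\lambda(\partial_Xn)^2$ to $\cL_{XX}$ on the arc. This vanishes
only where $\dd T/\dd u=0$, that is, at the zeros of $\dot H$. At those points
$\cL_{XX}=\dot\mu/\dot X=\dot\mu/\ddot H>0$. By compactness, $\cL_{XX}>0$ on the whole arc if $\lambda$
is large.

Finally, multiply $\cL+T$ by a smooth cut-off that equals one near the original arc and has compact
support in the tubular neighbourhood, away from $(0,0)$. Then $f=-T$ whenever $|T_G/T|$ is large, so
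(\ref{vac}) holds.

\begin{theorem}
\label{T2}
For every admissible bounce, every smooth $\rho(V)$ and every $Q_0>0$, there is a smooth $\cL$ that
admits this bounce as an exact solution, with $Q>0$ and $\cL_{XX}>0$ along it and $Q(0)=Q_0$. It equals
$-T$ near $(T,X)=(0,0)$ and outside a compact set. The corresponding $f$ is smooth except at
$T=T_G=0$ and admits the Schwarzschild solution.
\end{theorem}

For NEC matter, Theorem \ref{T1} shows that the one singular point cannot be removed while keeping the
Einsteinian limit. At the bounce $\ell=\rho-Q_0$. If $\rho>0$ there, the choice $Q_0=\rho$ also makes
$f\to0$ along the trajectory, which is the form in which the vacuum condition was tested in
\cite{source}.

\section{Anisotropies across the bounce}
\label{S5}

Since $y=Q/6H^2$ diverges at the bounce, the usual existence theorems do not apply to
(\ref{pi})--(\ref{evo}). We shall remove this singularity by a change of variables. Wherever the $H_k$
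are non-zero and have a common sign, write
\begin{equation}
H_k=\frac va\,e^{\theta_k},\qquad\sum_k\theta_k=0,\qquad\varpi=24v^2\chi,\qquad
\tau=\frac13\sum_ke^{-\theta_k},\qquad\bar\tau=\frac13\sum_ke^{\theta_k}.
\end{equation}
Then $VJ=v^3$ and $T=6\tau v^2/a^2$. Using $X$ in place of $T_G$, the Lagrangian (\ref{L1}) becomes
$L=\sum_k\pi_k\dot\beta_k+\varpi\dot v-N\cH$, with
\begin{equation}
\cH=\frac va\sum_k\pi_ke^{\theta_k}+a\tau X\varpi-V\cL\!\left(\frac{6\tau v^2}{a^2},X\right)+V\rho .
\label{Ham}
\end{equation}
For $v\ne0$, the field equations are therefore equivalent to Hamilton's equations for the pairs
$(\beta_k,\pi_k)$ and $(v,\varpi)$, together with
\begin{equation}
\cH=0,\qquad\partial_X\cH=0,\qquad\partial_\theta\cH=0 .
\label{aux}
\end{equation}
The point of these variables is that (\ref{Ham}) is smooth at $v=0$.

Consider a smooth FLRW solution on a compact interval, with $Q>0$ and $\cL_{XX}\ne0$. Suppose that $H$
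has a single zero, in the interior, with $\dot H>0$ there. On this solution $\theta=0$, $v=\dot a$,
$\varpi=a^2\mu$ and $\pi_k=VP$, all of which are smooth through the bounce. Both $\tau$ and $\bar\tau$
equal $1+|\theta|^2/6+O(|\theta|^3)$. By (\ref{Q}), the part of $\cH$ quadratic in the auxiliary
variables $(\delta X,\theta)$ is
\begin{equation}
-\tfrac12V\cL_{XX}\,\delta X^2-\tfrac16VQ\,|\theta|^2 .
\end{equation}
This form is non-degenerate at all times, including the bounce. By the implicit function theorem, the
last two conditions in (\ref{aux}) determine $X$ and $\theta$ as smooth functions of the canonical
variables near each point of the trajectory. Finitely many such neighbourhoods cover it, and the
solutions agree on consecutive overlaps by local uniqueness.

We are left with a smooth Hamiltonian system. By continuous dependence on initial data, every nearby
solution exists on the whole interval and remains close to the background. Since
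$\dot v=a\tau X>0$ near the bounce, $v$ has exactly one zero $t_b$, and it is simple.

At $v=0$, the Hamiltonian depends on $\theta$ only through $\tau$. Hence $\theta=0$, with $X$ fixed by
$a^2\cL_X(0,X)=\varpi$, solves the auxiliary equations for any $\pi_k$. By local uniqueness it is the
solution selected above. Thus $\theta=O(v)$ and $H_i-H_j=O(v^2)$.

Finally, eliminating $\xi$ by means of (\ref{Pdef}) gives
\begin{equation}
Ty_k=(\mu X-T\nu)\left(1-\frac{2\bar\tau e^{\theta_k}}{\tau}\right)-3H_kP .
\label{Tyk}
\end{equation}
This is smooth and equals $Q$ on the background, so it is positive nearby. The products $TF$,
$T_Gf_{T_G}=\mu X$ and $24\xi J=-2TF-\sum_k\pi_kH_k/V$ are smooth as well. Every term of (\ref{con})
and (\ref{evo}) is therefore finite at $t_b$, and both equations hold there by continuity.

\begin{theorem}
\label{T3}
Let an FLRW bounce on a compact interval satisfy the assumptions above, as do all those of Theorem
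\ref{T2}. Then every Bianchi I solution with sufficiently close initial data extends smoothly over the
whole interval, and analytically if $\cL$ and $\rho$ are analytic. Its three Hubble rates change sign
simultaneously at a single time $t_b$, with
\begin{equation}
H_i-H_j=O\!\left((t-t_b)^2\right),\qquad y_k>0\quad\text{for }t\ne t_b .
\end{equation}
\end{theorem}

The simultaneous reversal needs no tuning of the data. These solutions evade Theorem \ref{T1} because
$y_k$ diverges as $(t-t_b)^{-2}$, and by (\ref{ck}) the same divergence suppresses the shear.

Linear tensor modes also cross the bounce regularly. For an analytic even background, (\ref{tensor})
gives
\begin{equation}
\ddot h+\left(-\frac2t+\text{odd analytic function}\right)\dot h+\frac{|{\bf k}|^2}{a^2}\,h=0 .
\end{equation}
The Frobenius exponents are $0$ and $3$. In the recursion for an even series, the coefficient of
$t^{2n}$ is multiplied by $2n(2n-3)\neq0$ for $n\ge1$. No logarithm arises, and both solutions are
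analytic.

\section{Bouncing model I: Exponential evolution}
\label{S6}

As a first example, take the symmetric bounce of \cite{source}. In suitable units $a=e^{t^2/2}$, so
$T=6t^2$ and $X=1+T/6$. Let the fluid have a constant equation of state $w\ge-1$ and density
$\rho_b\geq0$ at the bounce. For constant $\mu=-\Lambda$, Eqs.~(\ref{rec}) and (\ref{Q}) give
\begin{equation}
P=I-\tfrac23\Lambda t,\qquad Q=\Lambda(1+t^2)-\tfrac32tI,\qquad I(t)=\int_0^t(\rho+p)\,\dd t' .
\end{equation}
Thus $Q>0$ for all real $t$ if $\Lambda>\frac32(1+w)\rho_b$. A Lagrangian with these data is
\begin{equation}
\cL=-T+\varphi(n)\left[T+g(T)-\Lambda\left(X+\frac T3\right)+\lambda n^2\right],\qquad
n=X-1-\frac T6,\qquad\lambda>0 .
\end{equation}
Here $\varphi$ is a smooth cut-off, equal to one near $n=0$ and supported in $|n|<1/2$, and
\begin{equation}
g=\rho+3tI=\rho_b\left[e^{-x^2}+\sqrt\pi\,x\,{\rm erf}(x)\right],\qquad x^2=\tfrac14(1+w)T,
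\end{equation}
is an entire function of $T$.

The function $g$ is the $f(T)$ solution found in \cite{source}. On its own it has $y=-I/4t$, so its
tensor modes are ghosts whenever $\rho+p>0$. The term proportional to $\Lambda$ reverses this sign
without changing the background. The full Lagrangian equals $-T$ near $(T,X)=(0,0)$, satisfies
(\ref{vac}) and has $\cL_{XX}=2\lambda$ on the solution. Theorem \ref{T3} applies on every compact
interval around the bounce.

\section{Bouncing model II: Critical density}
\label{S7}

For the matter bounce we can obtain a result that is global in time. In units where the critical
density parameter of \cite{source} is $\rho_{\rm cr}=2/3$,
\begin{equation}
V=a^3=1+t^2,\qquad\rho=\frac{8}{3V},\qquad p=0 .
\label{mb}
\end{equation}
This density has the Einsteinian normalisation, since $\rho/6H^2\to1$ as $|t|\to\infty$. On the
$(T,X)$ plane define
\begin{equation}
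z=\frac32X+\frac T2,\qquad W=\frac32X+\frac T8,\qquad\Delta=W-z^2 .
\end{equation}
Along (\ref{mb}) one finds
\begin{equation}
z=\frac1V\in(0,1],\qquad\Delta=0,\qquad T=\frac83z(1-z),\qquad X=\frac29z(4z-1),\qquad\dot z=-3Hz .
\end{equation}

\subsection{$f(T,T_G)=-T+\frac49\Phi/(1+\Delta^4)$}

Consider the Lagrangian
\begin{equation}
\cL=-T+\frac49\,\frac{\Phi}{1+\Delta^4},\qquad\Phi=A_0(z)+A_1(z)\Delta+A_2(z)\Delta^2,
\label{model}
\end{equation}
with
\begin{equation}
A_0=-2z^2-65z^3+256z^4-216z^5,\qquad A_1=4z+314z^2-540z^3,\qquad A_2=25-195z .
\end{equation}
The derivatives are $\partial_X=\frac32[\partial_z+(1-2z)\partial_\Delta]$ and
$\partial_T=\frac12\partial_z+(\frac18-z)\partial_\Delta$. On $\Delta=0$ they give
\begin{equation}
\mu=74z^2-96z^3,\qquad\nu=-1-\frac23z-\frac{83}3z^2+58z^3,\qquad
P=H\left(-4-\frac83z-12z^2+8z^3\right),
\end{equation}
where (\ref{P}) has been used for $P$. Consequently,
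\begin{align}
9\cL&=-24z+16z^2-260z^3+1024z^4-864z^5,\nonumber\\
9\mu X&=-148z^3+784z^4-768z^5,\\
27HP&=-48z+16z^2-112z^3+240z^4-96z^5 .\nonumber
\end{align}
Hence $\cL-\mu X-3HP=\frac83z=\rho$, which is (\ref{Fr1}). Equation (\ref{Fr2}) follows by
differentiation, as in (\ref{compat}). So (\ref{mb}) is an exact solution.

Next we check the signs. Equation (\ref{Q}) gives
\begin{equation}
Q=\frac49z\left(6-2z-97z^2+258z^3-132z^4\right).
\end{equation}
At $z=1$ the bracket is $33$. For $z<1$, put $r=z/(1-z)\ge0$. The bracket multiplied by $(1+r)^4$ is
\begin{equation}
6+r\left(22-67r+82r^2\right)+33r^4,
\end{equation}
which is positive because $67^2<4\cdot22\cdot82$. Thus $Q>0$ at all times. With $x=1-2z$, we also have
\begin{equation}
\cL_{XX}=A_0''+2xA_1'-2A_1+2x^2A_2=3+18x+33x^2+420zx^2,
\end{equation}
which is positive because $18^2<4\cdot3\cdot33$.

To examine the vacuum solutions, write
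\begin{equation}
f=-T+\frac49\,T^3\,\frac{T^5\Phi}{T^8+(T^2\Delta)^4}.
\end{equation}
Both $T^5\Phi$ and $T^2\Delta$ are polynomials in $T$ and $T_G$, and $T^2\Delta=-(3T_G/8)^2$ at $T=0$.
Therefore $f$ is rational, is analytic except at the origin and satisfies (\ref{vac}).

For the Einsteinian limit, substitute $z=W+\frac38T$ in $\Phi$. The coefficient of $W^2$ is
$-2+4+25=27$. The coefficient of $TW$ is $\frac38(-4+4)=0$, and that of $W^3$ is
$-65-4+314-50-195=0$. Near $T=W=0$ we thus have a convergent expansion
\begin{equation}
\cL=-T+12W^2+\sum_{2l+m\ge4}b_{lm}T^lW^m .
\label{low}
\end{equation}

\subsection{Complete anisotropic solutions}

Theorem \ref{T3} controls the Bianchi I solutions near (\ref{mb}) on any compact interval, so it
remains to study large $|t|$. The dust mass $M=V\rho$ enters (\ref{Ham}) only as an additive constant,
and it may be perturbed too. Write $\pi_k=\pi+\gamma_k$ with $\sum_k\gamma_k=0$. The $\gamma_k$ are
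conserved. Introduce
\begin{equation}
\psi=V^{1/2},\qquad b=\frac32\psi^{1/3}v,\qquad\eta=\frac23\psi^{-1/3}\varpi,\qquad
\zeta=\frac{2\pi-\eta b/3}{\psi} .
\end{equation}
Since $\pi\,\dd\ln V+\varpi\,\dd v=\zeta\,\dd\psi+\eta\,\dd b$, the pairs $(\psi,\zeta)$ and $(b,\eta)$
are canonical. Put $\varepsilon=1/\psi$ and use $\omega=\psi W$ as the auxiliary variable in place of
$X$. Then $T=\frac83\tau b^2\varepsilon^2$ and $W=\varepsilon\omega$, and (\ref{Ham}) with (\ref{low})
becomes
\begin{equation}
\cH=M+b\zeta\bar\tau+\tau\left(\eta\omega+\frac83b^2\right)-12\omega^2
+\frac\varepsilon3\left[\eta b^2(\bar\tau-\tau^2)+2b\sum_k\gamma_ke^{\theta_k}\right]
-\varepsilon^2{\cal R},
\label{Hlate}
\end{equation}
where ${\cal R}$ is analytic near $\varepsilon=0$. On the background, $\varepsilon\to0$ and
$(b,\eta,\zeta)\to(1,0,-16/3)$ as $t\to+\infty$.

At $\varepsilon=0$ the auxiliary equations have the solution $\theta=0$, $\omega=\eta/24$. It is
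non-degenerate near the limit point, where $b\zeta+\eta\omega+\frac83b^2=-\frac83$. So $\theta$ and
$\omega$ can be eliminated analytically, with $\theta=O(\varepsilon)$.

The first $\varepsilon$-derivative of the reduced Hamiltonian at $\varepsilon=0$ is one third of the
square bracket in (\ref{Hlate}) evaluated at $\theta=0$. This vanishes. Hence
\begin{equation}
\cH=M+b\zeta+\frac83b^2+\frac{\eta^2}{48}+\varepsilon^2\cH_2(b,\eta,\zeta,\varepsilon,\gamma_k),
\end{equation}
with $\cH_2$ analytic, and
\begin{equation}
\dot\psi=b+O(\varepsilon^2),\qquad\dot\zeta=O(\varepsilon^3),\qquad
\dot b=\frac\eta{24}+O(\varepsilon^2),\qquad\dot\eta=-\zeta-\frac{16}3b+O(\varepsilon^2).
\label{late}
\end{equation}

The function
\begin{equation}
E=\left(\zeta+\frac{16}3\right)^2+\frac83\left(b+\frac3{16}\zeta\right)^2+\frac{\eta^2}{48}
\end{equation}
is a positive definite quadratic form centred at the limit point. By (\ref{late}),
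$\dot E=O(\varepsilon^2)$. Choose $\delta>0$ so small that, on the compact region
$E,\varepsilon,|\gamma_k|\le\delta$, the reduced Hamiltonian is analytic, $b>0$,
$\frac12\le\dot\psi\le2$ and $|\dot E|\le C\varepsilon^2$. As long as a solution remains in this
region,
\begin{equation}
E(t)\le E(t_1)+2C\int_{\psi(t_1)}^\infty\frac{\dd\psi}{\psi^2}=E(t_1)+\frac{2C}{\psi(t_1)} .
\end{equation}
Fix $t_1$ so large that, on the background, both the right-hand side and $\varepsilon(t_1)$ are smaller
than $\delta$. By Theorem \ref{T3}, the same holds for all sufficiently close solutions. These can
never leave the region, so they exist for all $t\ge t_1$. The past is treated in the same way, using
the symmetry $(t,v,\pi_k)\to(-t,-v,-\pi_k)$.

At late times $H_k=\frac23b\varepsilon e^{\theta_k}>0$, and $\psi$ is comparable to $t$. Therefore
$H_k$ and $\dot H_k$ are $O(1/t)$, while $H_i-H_j=O(1/t^2)$. The orthonormal components of the Riemann
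tensor are polynomials in $H_k$ and $\dot H_k$, so they are bounded and tend to zero. Equation
(\ref{Tyk}) gives $VTy_k=-(b\zeta+\eta\omega+\frac83b^2)+O(\varepsilon)$, which is positive if
$\delta$ is small.

Lastly, each $a_k$ attains a positive minimum at $t_b$. Along any geodesic with affine parameter
$\sigma$, the norm of the tangent and the momenta $a_k^2\,\dd x^k/\dd\sigma$ are conserved. Hence all
$\dd x^\mu/\dd\sigma$ are bounded, and the geodesic is complete.

\begin{theorem}
\label{T4}
The rational Lagrangian (\ref{model}) has the Einsteinian limit (\ref{low}) and admits the
Schwarzschild solution. It admits the dust matter bounce (\ref{mb}) with $Q>0$ at all times. All
Bianchi I dust solutions in an open neighbourhood of its initial data are analytic for $t\in\mathbb R$,
geodesically complete and of bounded curvature. Each has a single bounce, at which the shear vanishes
quadratically, and has $y_k>0$ at all other times. As $t\to\pm\infty$, $a$ is comparable to
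$|t|^{2/3}$ and $(H_i-H_j)/H=O(1/|t|)$.
\end{theorem}

\section{Conclusions}
\label{S8}

We have shown that spatially flat bounces in $f(T,T_G)$ gravity are governed by the behaviour of the
Lagrangian at $T=T_G=0$. If $f$ is regular along the solution and has the Einsteinian sign, NEC matter
cannot bounce, with or without shear. If $f$ is smooth in $T$ and $T_G/T$, every admissible bounce can
be reconstructed with any barotropic fluid, together with an Einsteinian limit, the Schwarzschild
solution and ghost-free tensor modes. The singular point then has a useful effect, since it forces all
nearby anisotropic universes to pass through an isotropic bounce. For the matter bounce this holds
globally in time, with one single-valued rational Lagrangian and dust as the only source.

The remaining models of \cite{source} lie outside Theorem \ref{T2} for definite reasons. The
oscillatory and power-law models reach $a=0$. The type IV bounce occurs at $T=X=0$, where (\ref{Fr1})
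gives $\rho=\cL(0,0)$, so matter is incompatible with the vacuum condition for any smooth $\cL$.

Our results also have limits. They refer to diagonal tetrads. The stability theorems concern an open
set of data around the isotropic solution, and say nothing about a contraction that has already become
dominated by shear. We make no claim about inhomogeneous scalar and vector perturbations
\cite{MSM2}, or about the additional Lorentz modes and their possible strong coupling. These would have
to be understood before the models could be regarded as complete theories of the early Universe.

\end{document}
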